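# Error Exponents for Variable-delay Streaming Codes with Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract**

A stream of bits of rate $R$ is sent over a discrete memoryless channel with ideal feedback, and the receiver releases each bit at its own stopping time. The reliability function $E(R)$ is the limiting value of $(-\ln P_e)/\bar d$ for the best codes, where $P_e$ is the bit error probability and $\bar d$ is the expected delay. We determine $E(R)$ at every rate below the capacity $C$. Its reciprocal is the least mean delay in a deterministic scheduling problem that depends on the channel through one single-letter function $J$. For every symmetric binary-input channel $E(R)=J(R)$, which proves that the exponent of Horstein and Kudryashov is optimal for the binary symmetric channel. The same equality holds for all channels when $R\le C/2$. At higher rates it can fail: the supremum of $E(R)/J(R)$ over channels, for given $R/C>1/2$, is $1/(\frac32-\frac RC)$.

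## 1 Introduction

With feedback, a receiver can postpone its decision until it is confident. For block codes on a discrete memoryless channel (DMC), the value of this freedom is well understood. Burnashev [3] showed that the best error exponent with respect to expected block length is $\mathbf D(1-R/C)$, where $\mathbf D$ is the largest divergence between two rows of the transition matrix. Yamamoto and Itoh [11] attained it by following a data phase with a confirmation phase. Nakiboğlu and Gallager [7] found the exponent under cost constraints, and recent work has reached second-order terms [12].

The corresponding question for non-block codes, which [7] sets aside, is older. In the setting introduced by Horstein [5] in 1963, the data form an unending stream, each bit is decoded when the receiver is sure of it, and error probability is measured against expected delay. Kudryashov [6] later gave a second construction, in which the transmitter keeps sending new data while all is well and raises an alarm otherwise. For the binary symmetric channel (BSC) with crossover probability $p<1/2$, the two constructions give the same exponent (see [10]), namely

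$$q\ln\frac qp+(1-q)\ln\frac{1-q}{1-p},\qquad\text{where } \mathfrak h(q)=R+\mathfrak h(p),\quad q\ge\tfrac12, \tag{1}$$

and $\mathfrak h$ is the binary entropy. This exceeds Burnashev's exponent and stays bounded away from zero as $R\to C$.

The known converses concern other criteria. Sahai and Draper [10] showed that (1) is an upper bound for the BSC when the delay is fixed and occasional erasures are allowed. Nakiboğlu, Gorantla, Zheng and Coleman [8], extending [2], found the optimal exponents for the layers of a message that is decoded at a single stopping time. Their answer involves a function $J(R)$ that generalizes (1) to any DMC. Guo and Kostina [4] let the source symbols arrive gradually, but also decode them all at once. Fixed delay without erasures, studied by Sahai [9], leads to different exponents. When each bit has its own stopping time and only the mean delay is constrained, we know of no matching converse, even for the BSC. The difficulty is that the delays need not be concentrated near their mean.

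This paper determines the reliability function with respect to expected delay for every DMC. It equals (1) for the BSC. In general, however, it is not $J(R)$, because on some channels it pays to send data in bursts and give the bits unequal delays.

Our method comes from [7]. There a stopping time cuts the life of a message into two phases, a submartingale bounds the progress in each, and a Lagrange multiplier accounts for the energy that the phases must share. We cut the life of each *bit* in this way. A single channel use now serves the first phase of some bits and the second phase of others, and the shared resource is the conditional distribution of the channel output. The optimal division of energy in [7] becomes an optimal schedule. Working with posterior probabilities in place of entropies follows [1] and [2]. The tradeoff $J$ is from [8], and the alarm signal is Kudryashov's.

Section 2 turns schedules into codes. Section 3 extracts a schedule from an arbitrary code, which establishes the reliability function. Section 4 evaluates it. Lemmas 2 to 8 are proved in the appendix.

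## 2 Achievability: Codes that follow a schedule

### 2.1 Channel model, streaming codes, and delay

The channel has finite alphabets, transition probabilities $P_{kj}$, and capacity $C>0$. Row $k$ of the transition matrix is $P_k$. An input distribution $\phi$ gives the output distribution $\phi P$ and the mutual information $I(\phi)$. Rates are in nats, and $0<R<C$ throughout. We assume that all $P_{kj}>0$.¹

The bits $B_1,B_2,\dots$ are independent and equiprobable, and $B_i$ arrives at time $a_i=\lceil (i\ln2)/R\rceil$. The input $X_n$ is a function of the bits with $a_i<n$, the outputs $Y^{n-1}$, and an independent random variable $U$ known at both ends. The receiver observes $U$ and the outputs, and releases an estimate $\hat B_i$ at a stopping time $\tau_i\ge a_i$. Define

$$\bar d=\limsup_{m\to\infty}\frac1m\sum_{i=1}^m\mathbf E[\tau_i-a_i],\qquad P_e=\limsup_{m\to\infty}\frac1m\sum_{i=1}^m\mathbf P[\hat B_i\ne B_i].$$

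Let $\bar d_{\min}(R,\epsilon)$ be the infimum of $\bar d$ over codes with $P_e\le\epsilon$. The reliability function is

$$E(R)=\lim_{\epsilon\to0}\frac{-\ln\epsilon}{\bar d_{\min}(R,\epsilon)}. \tag{2}$$

The existence of the limit will be part of the result.

¹ Unreachable outputs are discarded. If some $P_{kj}$ is then zero, the error-free block codes of [7, Section 2.5] can serve the stream from a queue. Their lengths have geometric tails, so the mean delay is finite with $P_e=0$, and $E(R)=\infty$.

### 2.2 Fixed-length codes with an alarm message

For an output distribution $Q$, let $\Psi(Q)=\max_kD(Q\|P_k)$. Let $\mathcal K$ be the convex hull of the points $(I(\phi),\Psi(\phi P))$, and define

$$J(r)=\max\{\psi:\ (r',\psi)\in\mathcal K\text{ for some }r'\ge r\},\qquad 0\le r\le C. \tag{3}$$

Since $\mathcal K$ is compact and convex, $J$ is concave, continuous, and non-increasing. Its end values are $J(0)=\mathbf D$ and $J(C)=\Psi(Q^*)>0$, where $Q^*$ is the capacity-achieving output distribution.

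Given $r<C$, take $r'$ slightly larger than $r$ and write the point attaining $J(r')$ as a finite mixture, with input distributions $\phi_u$. Divide a block of length $\ell$ into segments in the proportions of this mixture. In segment $u$, draw the ordinary codewords with independent letters from $\phi_u$. Let a special *alarm* word repeat there the letter attaining $\Psi(\phi_uP)$.

The decoder declares an alarm unless the output type in every segment $u$ is close to $\phi_uP$. Otherwise it selects the most likely ordinary codeword. By the law of large numbers and the coding theorem, the average error probability of the ordinary messages vanishes. Expurgation gives the same for their maximum error probability. The method of types bounds the probability of missing the alarm, and we obtain the following known result [8].

**Lemma 1** *Let $0\le r<C$ and $\delta>0$. For all large $\ell$ there is a code of length $\ell$ with at least $e^{\ell r}$ ordinary messages, each with error probability at most $\delta$, and an alarm message with error probability at most $e^{-\ell[J(r)-\delta]}$.*

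### 2.3 Schedules

Lemma 1 says that while new data flow at rate $r$, evidence that no alarm is being sent accumulates at rate $J(r)$. This evidence protects all earlier data at once. We scale time so that one unit of evidence is needed for release.

A *schedule* is a measurable function $r:[0,\infty)\to[0,C]$ such that

$$A(t)\triangleq\int_0^tr(u)\,du\le Rt\quad\text{for all }t.$$

Its accumulated evidence is $\Phi(t)=\int_0^tJ(r(u))\,du$. The data at position $b>0$ in the stream arrive at time $b/R$. They are sent at time $s(b)=\min\{t:A(t)\ge b\}$ and released at the time $\rho(b)$ given by

$$\Phi(\rho(b))=\Phi(s(b))+1.$$

If $A$ reaches $RT$, the mean delay of the data arriving in $[0,T]$ is

$$\Delta_T[r]=\frac1{RT}\int_0^{RT}\Big(\rho(b)-\frac bR\Big)\,db. \tag{4}$$

Call $r$ *$T$-periodic* if it has period $T$ and $A(T)=RT$. In that case

$$\Delta_T[r]=\frac1{RT}\int_0^T\Big[\Phi^{-1}(\Phi(t)+1)-\frac{A(t)}R\Big]r(t)\,dt. \tag{5}$$

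Let $\Delta_T(R)$ be the infimum of (4) over all schedules, and define

$$\Delta(R)=\inf\{\Delta_T[r]:\ T>0,\ r\text{ is }T\text{-periodic}\}. \tag{6}$$

The constant schedule $r\equiv R$ shows that both infima are at most $1/J(R)$.

### 2.4 Streaming codes

Fix a $T$-periodic schedule and $\delta\in(0,1)$. By (5) and the continuity of $J$, replacing $r$ by $(1-\mu)r+\mu R$ changes the mean delay by an amount that vanishes with $\mu$. We may therefore assume $\sup r<C$.

Let $h=T/K$ for a large integer $K$, and let $\bar r_p$ be the mean of $r$ on the cell $((p-1)h,ph]$. Let $p^*$ be the least integer with $\Phi(p^*h)\ge\Phi(ph)+1$. The concavity of $J$ gives

$$h\sum_{l=p+1}^{p^*}J(\bar r_l)\ge1. \tag{7}$$

The slope of $\Phi$ lies between $J(C)$ and $\mathbf D$. Hence, with $c_1=1+\mathbf D/J(C)$,

$$p^*h\le\rho(b)+c_1h\qquad\text{whenever }s(b)\text{ is in cell }p. \tag{8}$$

Group the channel uses into slots of length $\ell$, and put $\Lambda=\ell(1+1/K)/h$. Give bit $i$ the position $b_i=(i\ln2)/\Lambda$, and let packet $p$ consist of the bits with $s(b_i)$ in cell $p$. This packet has at most $\ell\bar r_p(1+1/K)+\ln2$ nats. All of it arrives before the start of slot

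$$\pi(p)=\lceil p(1+1/K)\rceil+2.$$

Take $K$ large and then $\ell$ large. By Lemma 1 and the uniform continuity of $J$, packet $p$ has a one-slot code whose alarm is missed with probability at most $e^{-(1-\delta)\ell J(\bar r_p)}$. Only $K$ different codes are needed. All their error probabilities are at most some $\beta$ that vanishes as $\ell\to\infty$.

Both ends keep a pointer $\nu$, initially 1. Slot $u$ is idle if $u<\pi(\nu)$. Otherwise it is used for *step $\nu$*, with the code of packet $\nu$:

- The transmitter sends the alarm if the receiver holds an incorrect unreleased packet. If not, it sends packet $\nu$.
- If the receiver decodes an ordinary message, it holds that message as packet $\nu$ and releases each held packet $p$ with $p^*\le\nu$. The pointer advances by one.
- If the receiver decodes the alarm, it discards all held packets. The pointer returns to the first unreleased packet.

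Since $\pi$ leaves one spare slot per period, the time lost to an alarm is eventually regained.

**Lemma 2** *For fixed large $K$ and all sufficiently large $\ell$, each packet $p$ is released incorrectly with probability at most $3e^{-(1-\delta)\ell/h}$. The expected index of the slot in which it is released is at most $\pi(p^*)+3$.*

Since $\ell(\pi(p^*)+3)\le\Lambda h(p^*+6)$, the lemma and (8) give

$$\mathbf E[\tau_i-a_i]\le\Lambda\big[\rho(b_i)-b_i/R+(c_1+6)h\big]. \tag{9}$$

The function $\rho(b)-b/R$ is periodic and has bounded variation on a period. Its long-run average over the points $b_i$ therefore tends to $\Delta_T[r]$ as $\ell\to\infty$. Choose the least $\ell$ for which $3e^{-(1-\delta)\ell/h}\le\epsilon$. Letting $\epsilon\to0$, then $K\to\infty$, and then $\delta\to0$ proves the following.

**Theorem 1** *For a DMC with ideal feedback and all $P_{kj}>0$,*

$$\limsup_{\epsilon\to0}\frac{\bar d_{\min}(R,\epsilon)}{-\ln\epsilon}\le\Delta(R).$$

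These codes use no common randomness, release the bits in order, and meet the error bound for every individual bit. The converse below requires none of these properties.

## 3 The converse: Every code contains a schedule

We show that the receiver's predictions of the channel output define a random schedule. With high probability, the bits are released on average no sooner than that schedule allows.

### 3.1 Reduction to a finite group of bits

Fix $T>0$ and put $L=-\ln\epsilon$. In this section asymptotic statements refer to $L\to\infty$ and are uniform over codes. Consider a code with $P_e\le\epsilon$. Our aim is to show $\bar d\ge L(\Delta_T(R)-o(1))$, so we may assume $\bar d\le L/J(R)$.

Divide the stream into consecutive groups of

$$m=\big\lceil(RTL+L^{9/10})/\ln2\big\rceil$$

bits. For a given group, let $d'$ and $\epsilon'$ be the averages of the expected delays and of the error probabilities. Averaging over groups shows that some group has $d'+\epsilon'/\epsilon\le\bar d+2$.

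Renumber the bits of that group as $\theta=(B_1,\dots,B_m)$. Move the time origin to the arrival of the preceding bit, if there is one. Then $|a_i-(i\ln2)/R|<1$, and

$$d'\le\bar d+2,\qquad\sum_{i=1}^m\mathbf E[\tau_i]=O(L^2),\qquad\sum_{i=1}^m\mathbf P[\hat B_i\ne B_i]=O(L^2e^{-L}). \tag{10}$$

Let $\mathcal F_n$ be generated by $U$, all bits outside the group, and all outputs up to time $n$. Let $\mathcal G_n$ be generated by $\mathcal F_n$ and $\theta$. Then $\theta$ is uniform given $\mathcal F_0$, and each $\tau_i$ is a stopping time of $\{\mathcal F_n\}$.

### 3.2 Bounds on the change of posterior probabilities

Let $Q_n$ be the distribution of $Y_n$ given $\mathcal F_{n-1}$. The largest rate compatible with it is

$$r_n=\max\{I(\phi):\ \phi P=Q_n\}. \tag{11}$$

By (3), $\Psi(Q_n)\le J(r_n)$. Write $w_n(\cdot)$ for the posterior distribution of $\theta$ given $\mathcal F_n$. By Bayes' rule, the information acquired about the true message is

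$$\mathcal I_n\triangleq\ln[2^mw_n(\theta)]=\sum_{l=1}^n\ln\frac{P_{X_lY_l}}{Q_l(Y_l)}.$$

The next two lemmas take the place of the two submartingales in [7]. The first uses the Lagrange multipliers of the constraint in (11).

**Lemma 3** *For all $n\ge 0$, $\mathcal I_n\le Rn$. The sequence $\mathcal I_n-\sum_{l\le n}r_l$ is the sum of an $\{\mathcal F_n\}$-martingale and a $\{\mathcal G_n\}$-supermartingale. The increments of both are bounded by a constant depending only on the channel.*

**Lemma 4** *For each $i$ and each $\xi\in\{0,1\}$, the sequence*

$$\ln\mathbf P[B_i=\xi\mid\mathcal F_n]+\sum_{l\le n}J(r_l)$$

*is an $\{\mathcal F_n\}$-submartingale. Its increments are bounded by a constant depending only on the channel.*

### 3.3 Two phases for each bit

Let $p_{i,n}=\min_\xi\mathbf P[B_i=\xi\mid\mathcal F_n]$. The first phase of bit $i$ ends at

$$\sigma_i=\inf\{n:\ p_{i,n}\le L^{-2}\}.$$

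Let $N_n$ count the bits with $\sigma_i\le n$. Put $\gamma=L^{4/5}$ and $n_0=\lfloor L^{3/2}\rfloor$. Lemma 3 limits how fast first phases can be completed, and Lemma 4 limits how short a second phase can be.

**Lemma 5** *With probability $1-o(1)$, all of the following hold.*

*(a) For all integers $0\le n'\le n\le n_0$,*

$$N_n\ln2\le Rn'+\sum_{l=n'+1}^nr_l+3\gamma.$$

*(b) Every bit with $\tau_i\le n_0$ has $\sigma_i\le\tau_i$ and*

$$\sum_{l=\sigma_i+1}^{\tau_i}J(r_l)\ge L-2\gamma.$$

*(c) At most $\gamma$ bits have $\tau_i>n_0$.*

### 3.4 Lower bounding $\bar d$

Fix an outcome for which (a), (b) and (c) hold. Let $\hat r(t)=r_{\lceil Lt\rceil}$ for $0<t\le n_0/L$, and let $\hat r(t)=C$ afterwards. Define

$$A(t)=\min_{0\le t'\le t}\Big[Rt'+\int_{t'}^t\hat r(u)\,du\Big].$$

This is the output of a fluid queue with arrival rate $R$ and service rate $\hat r$. It is non-decreasing and unbounded, it satisfies $A(t)\le Rt$, and its derivative $r$ is at most $\hat r$ almost everywhere. Thus $r$ is a schedule and $J(r)\ge J(\hat r)$. When $t=n/L$ the minimum is attained at a multiple of $1/L$, so (a) gives

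$$A(n/L)\ge(N_n\ln2-3\gamma)/L,\qquad n\le n_0. \tag{12}$$

Rank the bits having $\tau_i\le n_0$ in order of increasing $\sigma_i$. To each $b\in(0,RT]$ assign the bit $i$ of rank $\lceil(Lb+3\gamma)/\ln2\rceil$. For large $L$ this bit exists, by (c) and the choice of $m$. By (12), $s(b)\le\sigma_i/L$. By (b),

$$\Phi(\tau_i/L)-\Phi(s(b))\ge1-2\gamma/L,$$

and therefore $\rho(b)\le\tau_i/L+2\gamma/(LJ(C))$.

Each bit is assigned to a set of values of $b$ of measure at most $(\ln2)/L$. Integration gives

$$\int_0^{RT}\rho(b)\,db\le\frac{\ln2}{L^2}\sum_{i=1}^m\tau_i+o(1).$$

Also $L^{-2}(\ln2)\sum_ia_i=RT^2/2+o(1)$ and $(m\ln2)/L\to RT$. Comparing with (4),

$$\frac1m\sum_{i=1}^m(\tau_i-a_i)\ge L\,(\Delta_T(R)-o(1)).$$

This holds with probability $1-o(1)$, and the left side is never negative. Taking expectations and using $d'\le\bar d+2$ proves the converse.

**Theorem 2** *For a DMC with ideal feedback and all $P_{kj}>0$, and for every $T>0$,*

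$$\liminf_{\epsilon\to0}\frac{\bar d_{\min}(R,\epsilon)}{-\ln\epsilon}\ge\Delta_T(R).$$

The two theorems meet because a long schedule can be made periodic at little cost.

**Lemma 6** *There is a constant $c_2$, depending on the channel and $R$, such that for all $T\ge1$ the infimum of $\Delta_T[r]$ over $T$-periodic schedules is at most $\Delta_T(R)+c_2/\sqrt T$.*

Theorems 1 and 2 and Lemma 6 together give the main result.

**Theorem 3** *For a DMC with ideal feedback and all $P_{kj}>0$, and for $0<R<C$, the limit (2) exists and*

$$E(R)=\frac1{\Delta(R)}.$$

*Moreover, $\Delta_T(R)\le\Delta(R)\le\Delta_T(R)+c_2/\sqrt T$ for all $T\ge1$.*

By (7) and (8), replacing a periodic schedule by its cell means raises its delay by at most $c_1h$. Thus a minimization over $K$ real variables determines $1/E(R)$ to within $c_2/\sqrt T+c_1T/K$.

## 4 Evaluation of the reliability function

### 4.1 Bounds for all channels

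Take a supporting line $J(r)\le J(R)-\lambda(r-R)$, where $\lambda\ge0$, and put

$$\eta=\frac{\lambda R}{J(R)+\lambda R}.$$

Setting $r=C$ and using $J(C)>0$ shows that $\eta<R/C$.

Consider a periodic schedule, and use the evidence $x=\Phi(t)$ as the independent variable. Define the periodic functions

$$v=\frac{J(R)}{J(r)},\qquad z=\frac{rv}R,\qquad e=v-(1-\eta)-\eta z.$$

Then $dt=v\,dx/J(R)$ and $dA=Rz\,dx/J(R)$, and the supporting line says that $e\ge0$. Write $\langle f\rangle$ for the mean of $f$ over a period, and let

$$f_u(x)=f(x+u),\qquad[f,g]=\int_0^1\langle fg_u\rangle\,du.$$

The condition $A(T)=RT$ gives $\langle v\rangle=\langle z\rangle$. Hence

$$\langle z\rangle=1+\frac{\langle e\rangle}{1-\eta}\ge1. \tag{13}$$

We will also use the fact that, for any bounded periodic $f$,

$$\int_0^1(1-u)\langle ff_u\rangle\,du=\frac12\Big\langle\Big(\int_0^1f_u\,du\Big)^2\Big\rangle\ge\frac12\langle f\rangle^2. \tag{14}$$

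The data sent at $x$ have delay $\big(W(x)+\int_x^{x+1}v\big)/J(R)$, where $W=J(R)(t-A/R)$ measures the wait before sending. The function $W$ is periodic and non-negative, with derivative $v-z$. Both $0$ and $\int_{x-1}^x(v-z)$ are therefore lower bounds to $W(x)$. Combine these with weights $1-\mu$ and $\mu$, and average the delay with weight $z$. For every $\mu\in[0,1]$ this gives

$$\langle z\rangle J(R)\Delta_T[r]\ge[z,v]+\mu[v,z]-\mu[z,z]. \tag{15}$$

If $\eta\le1/2$, take $\mu=\eta/(1-\eta)$ and substitute $v\ge1-\eta+\eta z$. The terms in $[z,z]$ cancel, leaving $J(R)\Delta_T[r]\ge1$.

If $\eta>1/2$, take $\mu=1$ to obtain

$$\langle z\rangle\big(J(R)\Delta_T[r]-1\big)\ge(2\eta-1)\big([z,z]-\langle z\rangle\big)+[z,e]+[e,z]. \tag{16}$$

Since $z\ge0$, (13) and (14) give $[z,z]\ge\langle z\rangle/2$. Thus $J(R)\Delta_T[r]\ge\frac32-\eta$.

Finally, both $v$ and $z$ are at most $\zeta=CJ(R)/(RJ(C))$, so $[\zeta-z,\zeta-v]\ge0$. With $\mu=0$ in (15), this and (13) give $J(R)\Delta_T[r]\ge2\zeta-\zeta^2$, which tends to 1 as $R\to C$. We have proved the following.

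**Theorem 4** *For a DMC with ideal feedback and all $P_{kj}>0$, $E(R)=J(R)$ whenever $\eta\le1/2$, and in particular for all $R\le C/2$. For $R>C/2$,*

$$J(R)\le E(R)\le\frac{J(R)}{\frac32-\frac RC}. \tag{17}$$

*As $R\to C$, $E(R)$ tends to $\max_kD(Q^*\|P_k)>0$.*

### 4.2 Symmetric binary-input channels

Suppose there are two inputs and some permutation of the outputs exchanges $P_0$ and $P_1$. For such channels $J$ is curved enough that any variation of the rate loses more than it gains. Put $y=z-1$.

**Lemma 7** *For a symmetric binary-input channel, $J(r)=\alpha\mathbf D-r$, where $\alpha\in[\frac12,1]$ is the probability of input 1 that gives mutual information $r$. Every schedule satisfies $e\ge\eta^2y^2/4$.*

**Lemma 8** *Let $\frac12<\eta<1$ and $\kappa=(2\eta-1)/(1-\eta)$. For all real $y,y'\ge-1$,*

$$(2\eta-1)yy'+\frac{\eta^2}4\Big[y^2(\kappa+1+y')+y'^2(\kappa+1+y)\Big]\ge0.$$

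Only the case $\eta>1/2$ remains to be treated. We have $[z,z]-\langle z\rangle=\langle y\rangle+[y,y]$. By (13) and (14) respectively,

$$(2\eta-1)\langle y\rangle=\kappa\int_0^1u\langle e+e_u\rangle\,du,\qquad[y,y]\ge\int_0^1u\langle yy_u\rangle\,du.$$

Since $e$ and $z$ are non-negative, the right side of (16) is at least

$$\int_0^1u\,\big\langle(2\eta-1)yy_u+e(\kappa+z_u)+e_u(\kappa+z)\big\rangle\,du.$$

Lemmas 7 and 8 show that the quantity being averaged is non-negative at every point. The constant schedule is therefore optimal.

**Theorem 5** *For a symmetric binary-input DMC with ideal feedback and all $P_{kj}>0$, $E(R)=J(R)$ for all $0<R<C$. In particular, (1) is the reliability function of the BSC.*

### 4.3 Channels for which $E(R)>J(R)$

Consider the schedule with $r=0$ on $[0,1/\mathbf D]$ and $r=C$ for the rest of a period $T=1/(\mathbf D(1-R/C))$. All data arriving in $[0,T]$ are released by time $T+1/\mathbf D$, so the mean delay is at most $T/2+1/\mathbf D$. For every channel, therefore,

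$$E(R)\ge\frac{\mathbf D(1-R/C)}{\frac32-\frac RC}. \tag{18}$$

**Example 1: $N$-ary symmetric channel.** Let $P_{kj}=\frac12\mathbb I_{\{k=j\}}+\frac1{2N}$. Then

$$\mathbf D=\tfrac12\ln(N+1),\qquad C=\tfrac{N+1}{2N}\ln(N+1)-\ln2.$$

The identity $I(\phi)+D(\phi P\|P_k)=\sum_l\phi_lD(P_l\|P_k)$ shows that $J(R)\le\mathbf D-R$. Hold $R/C>1/2$ fixed and let $N\to\infty$. Then $C/\mathbf D\to1$, so (17) and (18) give

$$\frac{E(R)}{J(R)}\to\frac1{\frac32-\frac RC}.$$

Thus neither the threshold $C/2$ nor the factor in (17) can be improved.

**Example 2: Three inputs.** Large alphabets are not needed for this effect. Let

$$P=\begin{bmatrix}\frac34(1-\delta)&\frac14(1-\delta)&\delta\\[2pt] \frac14(1-\delta)&\frac34(1-\delta)&\delta\\[2pt] \frac12(1-\omega)&\frac12(1-\omega)&\omega\end{bmatrix},$$

and let $\phi_2$ be the probability of the last input. For fixed $\omega$ and $\delta\to0$, $\Psi(\phi P)=\omega\phi_2\ln(1/\delta)+O(1)$. Hence $\Psi(\phi P)/\mathbf D\to\phi_2$ uniformly. If then $\omega\to0$, the last input becomes pure noise and $I(\phi)\le(1-\phi_2)C+o(1)$. It follows that $J(R)/\mathbf D\le1-R/C+o(1)$, and $E(R)/J(R)$ has the same limit as in Example 1.

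## 5 Conclusions

Theorem 3 gives the reliability function of a DMC with ideal feedback when bits are released individually and the mean delay is constrained. The channel enters only through the tradeoff $J$ between sending new data and confirming old data. Given $J$, the best code is found by choosing when to do each.

A steady flow is best on every channel up to half of capacity, and on symmetric binary-input channels at all rates. On other channels, bursts can raise the exponent by a factor arbitrarily close to two. They do so by letting a whole batch be confirmed without interruption from later data.

For a general channel with $\eta>1/2$, we have the variational formula (6) and a finite-dimensional approximation with an error bound, but no closed form. Noisy feedback and cost constraints have not been treated.

## A Proofs

**Proof of Lemma 2:**

Let $w=\max_p(p^*-p)$, which is finite by periodicity. At most $w$ packets are held at the start of a step, so a decoded alarm moves the pointer back by at most $w$. Call a step a *fault* if the decoded message differs from the one sent. Given the bits and the past, a fault has probability at most $\beta$.

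Suppose an execution of step $p$ leaves an incorrect packet $p$ at the receiver. That packet is released only if the alarm is missed in each of the steps $p+1,\dots,p^*$. By (7), this has conditional probability at most $e^{-(1-\delta)\ell/h}$.

Step $p$ is repeated only after an alarm that is decoded with $\nu\ge p$ while $p$ is unreleased. After such an alarm, $2w+1$ fault-free steps suffice to release $p$. If $(2w+1)\beta\le1/2$, the expected number of executions of step $p$ is thus at most 3. This proves the first claim.

For the second, note that a decoded alarm is either itself a fault or is caused by an incorrect held packet. In the latter case that packet came from a fault after the previous decoded alarm, at most $w$ steps earlier. Once transmission has begun, no two idle slots are adjacent. Hence each decoded alarm can be charged to its own fault, at most $2w$ slots earlier.

Let $v=\pi(p^*)$, and suppose that packet $p$ is unreleased at the end of slot $v+z$, where $z\ge2$. Up to then the pointer has not exceeded $p^*$. Let $u\le v+z$ be the last slot at whose start the pointer $\nu$ satisfies $\pi(\nu)\ge u$. Slot 1 has this property, so $u$ exists. Then $u\le v$, none of the slots $u+1,\dots,v+z$ is idle, and

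$$p^*-\nu\le\frac K{K+1}(v-u)+1.$$

If $n_a$ alarms are decoded in slots $u,\dots,v+z$, the pointer ends at $\nu+(v+z-u)-(w+1)n_a$ or beyond. Therefore

$$(w+1)n_a\ge z-1+\frac{v-u}{K+1}.$$

Consequently the $n=v+z-u+2w+1$ slots ending with slot $v+z$ contain at least $cn$ faults, where $c>0$ depends only on $K$ and $w$. For given $u$ and $z$, this has probability at most $(2\beta^c)^n$. The sum of these bounds over $u\le v$ and $z\ge2$ vanishes with $\beta$, uniformly in $p$. The expected release slot is thus at most $v+2+o(1)$. **QED**

**Proof of Lemma 3:**

At most $Rn/\ln2$ bits of $\theta$ have $a_i<n$. The others are uniform and independent of these bits and of $\mathcal F_n$. Hence $w_n(\theta)\le2^{-m}e^{Rn}$, which is the first claim.

For $Q$ in the convex hull of the rows, let

$$c(Q)=\min\Big\{\sum_k\phi_kH(P_k):\ \phi P=Q\Big\},$$

where $H$ denotes entropy. Then $r_n=H(Q_n)-c(Q_n)$. By linear programming duality, there is a finite set of multiplier vectors $g$ such that $c(Q)=\max_g\sum_jQ(j)g(j)$. Each of them satisfies

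$$\sum_jP_{kj}g(j)\le c(P_k)\le H(P_k)\quad\text{for all }k.$$

Let $g_n$ attain the maximum at $Q_n$. Then

$$\mathcal I_n-\mathcal I_{n-1}-r_n=\big[-\ln Q_n(Y_n)-g_n(Y_n)-r_n\big]+\big[\ln P_{X_nY_n}+g_n(Y_n)\big].$$

The first bracket is $\mathcal F_n$-measurable and has mean zero given $\mathcal F_{n-1}$. The second has non-positive mean given $\mathcal G_{n-1}$, which determines $X_n$ and $g_n$. Both are bounded, since $Q_n(j)\ge P_{\min}\triangleq\min_{k,j}P_{kj}$. **QED**

**Proof of Lemma 4:**

Let $Q'$ be the distribution of $Y_n$ given $\mathcal F_{n-1}$ and $B_i=\xi$. It is a mixture of rows. At time $n$ the posterior probability of $B_i=\xi$ is multiplied by $Q'(Y_n)/Q_n(Y_n)$, which lies between $P_{\min}$ and $1/P_{\min}$. The conditional mean of the logarithm of this factor is $-D(Q_n\|Q')$. By convexity, $D(Q_n\|Q')\le\Psi(Q_n)\le J(r_n)$. **QED**

**Proof of Lemma 5:**

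Consider a supermartingale with increments bounded by a channel constant. By the Azuma–Hoeffding inequality, it rises by more than $\gamma$ over a given interval of length at most $n_0$ with probability at most $\exp(-cL^{1/10})$, for some $c>0$. Apply this to the two sequences of Lemma 3 and to the negatives of the $2m$ sequences of Lemma 4. The number of intervals and sequences is polynomial in $L$. Hence, with probability $1-o(1)$, for all $n'\le n\le n_0$ and all $i,\xi$,

$$\mathcal I_n\le Rn'+\sum_{l=n'+1}^nr_l+2\gamma, \tag{19}$$

$$\ln\frac{\mathbf P[B_i=\xi\mid\mathcal F_{n'}]}{\mathbf P[B_i=\xi\mid\mathcal F_n]}\le\sum_{l=n'+1}^nJ(r_l)+\gamma. \tag{20}$$

For (a), make a tentative decision on $B_i$ at time $\sigma_i$, in favor of its more likely value. The probability that any of these decisions is wrong is at most $mL^{-2}=o(1)$. Given $\mathcal F_n$, exactly $2^{m-N_n}$ messages agree with the decisions made so far. Those among them with posterior probability below $2^{N_n-m}e^{-\gamma}$ have total posterior probability at most $e^{-\gamma}$. A union bound over $n\le n_0$ shows that, with probability $1-o(1)$, $\mathcal I_n\ge N_n\ln2-\gamma$ for all such $n$. With (19), this gives (a).

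For (b), note that $\mathbf E[p_{i,\tau_i}]\le\mathbf P[\hat B_i\ne B_i]$. By (10) and Markov's inequality, with probability $1-o(1)$ we have $p_{i,\tau_i}\le L^3e^{-L}$ for all $i$. For large $L$ this implies $\sigma_i\le\tau_i$. On the other hand, $p_{i,\sigma_i}\ge P_{\min}L^{-2}$, since one step multiplies a posterior probability by at least $P_{\min}$. Apply (20) from $\sigma_i$ to $\tau_i$, with $\xi$ the less likely value at time $\tau_i$. The left side is at least $L-5\ln L+\ln P_{\min}\ge L-\gamma$, which gives (b).

For (c), the expected number of bits with $\tau_i>n_0$ is $O(L^{1/2})$ by (10). Markov's inequality completes the proof. **QED**

**Proof of Lemma 6:**

It suffices to consider schedules with $\Delta_T[r]\le1/J(R)$. For these, Fubini's theorem gives

$$\int_0^T(Rt-A(t))\,dt\le\int_0^{RT}\Big(s(b)-\frac bR\Big)db\le\frac{RT}{J(R)}.$$

The function $A(t)+C(T-t)-RT$ is non-increasing, positive at $0$, and non-positive at $T$. Let $t^*$ be its first zero. On $[t^*,T]$ we have $Rt-A(t)\ge(C-R)(T-t)$, so

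$$T-t^*\le\sqrt{\frac{2RT}{(C-R)J(R)}}.$$

Keep $r$ on $[0,t^*]$, use rate $C$ on $(t^*,T]$, and repeat with period $T$. This is a $T$-periodic schedule, and it sends each $b\le RT$ no later than before.

Data sent before $t^*-1/J(C)$ are released by time $t^*$, so their release times are unchanged. The remaining data have volume at most $C(T-t^*+1/J(C))$. They are released within $1/J(C)$ of being sent, so their release times rise by at most $1/J(C)$. Dividing the total increase by $RT$ gives $O(T^{-1/2})$. **QED**

**Proof of Lemma 7:**

Let $Q_\alpha=(1-\alpha)P_0+\alpha P_1$ and $f(\alpha)=D(Q_\alpha\|P_0)$. The mutual information is $I(\alpha)=\alpha\mathbf D-f(\alpha)$. The function $f$ is strictly convex with $f(0)=f'(0)=0$, so it is increasing. By symmetry, only $\alpha\ge1/2$ need be considered, and then $\Psi(Q_\alpha)=f(\alpha)$.

On $[\frac12,1]$, $I$ is concave and decreases strictly from $C$ to $0$. Its inverse $\alpha(r)$ is therefore concave and decreasing. Thus $f(\alpha(r))=\alpha(r)\mathbf D-r$ is already concave and decreasing, and so it equals $J(r)$.

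For the second claim it suffices to show that $\sqrt v$ is a convex function of $z$. Indeed, $v$ is a differentiable function of $z$ that touches the line $1-\eta+\eta z$ at the interior point $z=1$. Convexity then gives $\sqrt v\ge1+\eta y/2>0$, and squaring gives $e\ge\eta^2y^2/4$.

Up to increasing affine maps, $\sqrt v$ is $f^{-1/2}$ and $z$ is $\alpha/f$. Both decrease in $\alpha$, and

$$\frac{d(\alpha/f)}{d(f^{-1/2})}=\frac{2(\alpha f'-f)}{f'\sqrt f}>0.$$

We need this ratio to be non-decreasing in $\alpha$. Logarithmic differentiation reduces that to

$$2f^2f''\ge f'^2(\alpha f'-f). \tag{21}$$

By the Cauchy–Schwarz inequality,

$$\frac1{f''(a)}=\Big(\sum_j\frac{(P_{1j}-P_{0j})^2}{Q_a(j)}\Big)^{-1}=\min\Big\{\sum_jQ_a(j)g_j^2:\ \sum_j(P_{1j}-P_{0j})g_j=1\Big\}.$$

This is a minimum of affine functions of $a$, so $1/f''$ is concave.

Fix $\alpha$. For $u\in[0,1]$ define $a(u)$ by $f'(a(u))=(1-u)f'(\alpha)$, and put $V(u)=f''(\alpha)/f''(a(u))$. Then $V(0)=1$ and

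$$(\ln V)'(u)=-f'(\alpha)\,(1/f'')'(a(u)).$$

Since $a(u)$ decreases, $\ln V$ is concave. Now change variables in $f(\alpha)=\int_0^\alpha f'(a)\,da$ and in $\alpha f'(\alpha)-f(\alpha)=\int_0^\alpha(f'(\alpha)-f'(a))\,da$. This turns (21) into

$$\Big(\int_0^12(1-u)V(u)\,du\Big)^2\ge\int_0^12uV(u)\,du. \tag{22}$$

Choose $c$ so that $\int_0^1(1-u)(V-e^{cu})\,du=0$. The function $\ln V-cu$ is concave and vanishes at $0$. Hence there is a $u_0\in(0,1)$ such that $V-e^{cu}$ is non-negative before $u_0$ and non-positive after it. It follows that

$$\int_0^1u(V-e^{cu})\,du=\int_0^1\frac{u-u_0}{1-u_0}(V-e^{cu})\,du\le0.$$

It is therefore enough to prove (22) for $V=e^{cu}$.

In that case, convolving $2(1-u)$ with itself shows that the left side of (22) minus the right side is $\int_0^2F(u)e^{cu}du$, where

$$F(u)=\begin{cases}2u(1-2u+u^2/3),&0\le u\le1,\\[2pt] \frac23(2-u)^3,&1<u\le2.\end{cases}$$

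The function $F$ is the difference of two probability densities, each of mean $2/3$. It is thus orthogonal to every affine function. It is negative between $3-\sqrt6$ and $1$ and non-negative elsewhere. Subtract from $e^{cu}$ the affine function that agrees with it at these two points. By convexity, the product of the difference with $F$ is non-negative, and so is the integral. **QED**

**Proof of Lemma 8:**

The claim is clear if $yy'\ge0$. Otherwise, by symmetry, let $y=a>0$ and $y'=-b$ with $0<b\le1$. Then

$$a^2(1-b)+b^2(1+a)=ab+(1-b)(a^2-ab)+b^2\ge ab+\tfrac34b^2.$$

The bracket in the lemma is therefore at least

$$ab+\kappa a^2+(\kappa+\tfrac34)b^2\ge ab\big(1+\sqrt{4\kappa^2+3\kappa}\big).$$

Since $(2\eta-1)/\eta^2=\kappa(2+\kappa)/(1+\kappa)^2$, it remains to show

$$1+\sqrt{4\kappa^2+3\kappa}\ge\frac{4\kappa(2+\kappa)}{(1+\kappa)^2}.$$

For $\kappa\ge4/3$, the left side exceeds 4 and the right side is below 4. For $\kappa\le4/3$, the square root is at least $5\kappa/2$, and

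$$(1+\tfrac52\kappa)(1+\kappa)^2-4\kappa(2+\kappa)=(1+\tfrac\kappa2)(1-2\kappa)^2+\tfrac12\kappa^3\ge0.$$

**QED**
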